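# Simplicity of the Plaza Martín–Tejero Prieto $\mathfrak{sl}(2)$-modules by long division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plaza Martín and Tejero Prieto constructed simple $\mathfrak{sl}(2)$-modules that are free of arbitrary rank over the enveloping algebra of a Cartan subalgebra. We give a short, self-contained proof of their theorem. Long division by one nonzero vector shows that every nonzero submodule has finite codimension, and a trace shows that this codimension is zero. The same proof applies to a larger family.

## 1. The theorem and its background

Let $e,f,h$ be the standard basis of $\mathfrak{sl}(2,\mathbb C)$. Fix $\mu\in\mathbb C$, and let $\mathbb A$ be the quotient of $U(\mathfrak{sl}(2))$ by the Casimir relation $(h+1)^2+4fe=(2\mu+1)^2$. Put
$$X=-e,\qquad Y=f,\qquad z=-\tfrac12h,\qquad R=\mathbb C[z],\qquad \pi(z)=(z+\mu)(z-\mu-1).$$
The defining relations of $\mathbb A$ become
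$$Xz=(z+1)X,\qquad Yz=(z-1)Y,\qquad YX=\pi(z),\qquad XY=\pi(z+1).\tag{1}$$

As is well known, $\mathbb A$ is a $\mathbb Z$-graded domain, with components $RX^i$ in degree $i$ and $RY^i$ in degree $-i$ for $i\ge0$. Indeed, these spaces span $\mathbb A$ by (1). Hence $Y\mapsto\pi(z)X^{-1}$ embeds $\mathbb A$ in the skew Laurent polynomial ring $\bigoplus_{i\in\mathbb Z}RX^i$.

**Theorem** (Plaza Martín and Tejero Prieto [PT, Theorem 6.1]). *Let $n\ge2$, let $p\in\mathbb C[z]$ have degree $d\ge1$, let $a\in\mathbb C^\times$, and put*
$$\alpha=X^n-p(z)X^{n-1}-a .$$
*Then $V=\mathbb A/\mathbb A\alpha$ is a simple $\mathfrak{sl}(2)$-module and is free of rank $n$ over $\mathbb C[z]$. In particular, it is torsion free and is not a weight module.*

The arXiv version of [PT] does not write out the hypothesis $n\ge2$. Its proof uses it, since it needs the coefficient of $X^0$ in $\alpha$ to be constant. The hypothesis is also necessary. For $n=1$, the element $\alpha=X-(z+\mu)$ kills the generator of the Verma module of highest weight $2\mu$, so $V$ has a nonzero weight module as a quotient. The appendix determines exactly when $V$ is simple and torsion free for $n=1$.

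### Previous work

Block [Bl] and Bavula [Ba] described the simple non-weight modules in terms of irreducible elements of a noncommutative principal ideal domain. That description does not decide whether a given element is irreducible.

To my knowledge, the only previous proof of the Theorem is the one in [PT]. It has four parts:

1. Freeness is deduced from a decomposition of $\mathbb A$ due to Bavula.
2. Submodules and quotients are controlled through Smith normal forms, using the Cauchy–Binet formula and greatest common divisors of minors.
3. For a submodule of rank $k$, the $k$-th exterior power of the companion matrix of $\alpha$ gives $\binom nk$ difference equations for its Plücker coordinates.
4. A case analysis on the multi-indices of the coordinates of maximal degree forces $k=n$.

Other families of simple modules of arbitrary rank have since been obtained by Lopes and Nilsson [LN], by Grantcharov, Nguyen and Zhao [GNZ], and by Mazorchuk and Xu [MX]. The last of these treats the binomials $X^n-\beta(z)$. The modules of the Theorem appear in [GNZ, §1] as an example of a normal form.

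### What is new

The contribution of this paper is the proof in Section 2. It follows a single vector under multiplication by $z$. It needs no minors, Smith types or exterior powers, and it never considers the rank of a submodule. It quotes nothing from [PT] or from the Block–Bavula theory, and uses only basic facts about finitely generated modules over a polynomial ring in one variable. Section 3 extends the Theorem to a larger family at no extra cost.

Two familiar ideas lie behind the proof. First, if $z$ is read as $-X\,d/dX$, then $\alpha$ is a differential operator of order $d$ with the single slope $1/d$ at infinity. This suggests the ordering in Step 2, in the spirit of the Eisenstein and slope criteria for differential operators [Ko, Ka]. Second, proving finite codimension and then excluding finite-dimensional quotients is a known strategy, used for example in [GNZ, §6]. No result from these sources is needed.

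## 2. Proof of the Theorem

Let $v\in V$ be the class of $1$, so that $X^nv=p(z)X^{n-1}v+av$.

### Step 1. $V$ is free of rank $n$, and $X$ is bijective on it

Let $M=\sum_{i=0}^{n-1}RX^iv$. Since $n\ge2$ and $a\ne0$, the relation above lets us exchange the generator $v$ for $X^nv$. Thus
$$M=\sum_{i=1}^{n}RX^iv=XM,\qquad\text{and so}\qquad YM=YXM=\pi(z)M\subseteq M.$$
Hence $M$ is a submodule containing $v$, and $M=V$.

As $\mathbb A$ is a graded domain, the highest and lowest degrees occurring in a nonzero element of $\mathbb A\alpha$ differ by at least $n$. So $v,Xv,\dots,X^{n-1}v$ are independent over $R$ and form a basis of $V$.

We have seen that $X$ is surjective on $V$. It is injective because $YX=\pi(z)$ is injective on a free $R$-module.

### Step 2. A spanning sequence along which $z$ moves one step

Put $u=X^{n-1}v$. The defining relation becomes
$$p(z)u=Xu-aX^{1-n}u.\tag{2}$$
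Define vectors $u_m$ and subspaces $F_m$, for all $m\in\mathbb Z$, by
$$u_{di+j}=X^iz^ju\quad(i\in\mathbb Z,\ 0\le j<d),\qquad F_m=\operatorname{span}_{\mathbb C}\{u_l:l\le m\}.$$
Thus $X^iu_m=u_{m+di}$. We claim that
$$z\,u_m\in\mathbb C^\times u_{m+1}+F_m\qquad\text{for all }m\in\mathbb Z.\tag{3}$$

For $0\le m<d-1$ we have $zu_m=u_{m+1}$. For $m=d-1$, equation (2) gives $c\,zu_{d-1}\equiv u_d \pmod{F_{d-1}}$, where $c$ is the leading coefficient of $p$. All other cases follow from these by applying $X^i$ and using $X^iz=(z+i)X^i$.

By (3), the span of all the $u_m$ is stable under $z$. It contains every $X^iv$, so it equals $V$. We will not need the $u_m$ to be linearly independent.

### Step 3. Long division

Let $W\ne0$ be a submodule of $V$. The chain $W\subseteq X^{-1}W\subseteq X^{-2}W\subseteq\cdots$ of $R$-submodules of $V\cong R^n$ stabilizes. Hence $X^{-1}W=W$, and $X$ acts bijectively on $Q=V/W$.

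Take $0\neq w\in W$. By Step 2, $w\in\mathbb C^\times u_m+F_{m-1}$ for some $m$. Then (3) gives
$$z^kw\in\mathbb C^\times u_{m+k}+F_{m+k-1}\qquad(k\ge0).$$
By induction on $k$, every $u_{m+k}$ lies in $W+F_{m-1}$. Therefore
$$V=W+F_{m-1}.$$

The space $F_{m-1}$ is generated over $\mathbb C[X^{-1}]$ by $u_{m-d},\dots,u_{m-1}$. So $Q$ is a finitely generated module over the polynomial ring $\mathbb C[X^{-1}]$. It has no nonzero free summand, since $X^{-1}$ is surjective on it. Hence $Q$ is finite-dimensional.

Taking traces on $Q$ in the identity $XzX^{-1}=z+1$ gives $\dim Q=0$. Thus $W=V$. $\qquad\blacksquare$

## 3. A larger family

**Corollary of the proof.** *With $n,p,d,a$ as in the Theorem, let*
$$\alpha=X^n-p(z)X^{n-1}-\sum_{i=1}^{n-2}q_i(z)X^i-a,\qquad q_i\in R,\quad\deg q_i<d.$$
*Then $\mathbb A/\mathbb A\alpha$ is free of rank $n$ over $R$. It is simple, even as a module over the Borel subalgebra $\mathbb Ch+\mathbb Ce$.*

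*Proof.* Step 1 is unchanged. The right side of (2) acquires the terms
$$-q_i(z)X^{-k}u=-X^{-k}q_i(z+k)u,\qquad k=n-1-i\ge1.$$
These lie in $F_{-1}$, so (3) still holds. Step 3 uses only that $W$ is stable under $z$ and $X$. $\blacksquare$

The argument uses only that $\pi\ne0$ and that the ground field has characteristic zero. It therefore applies to every algebra defined by (1) under these two conditions, including the first Weyl algebra.

## Appendix. The case $n=1$

This appendix is not used above. For $n=1$ we have $\alpha=X-q(z)$ with $q=p+a$. Conditions on roots modulo $\mathbb Z$ like the one below go back to [Bl, Ba], and [GKM] classifies the simple torsion-free modules of rank one. We give a direct proof for completeness.

**Proposition.** *Let $0\ne q\in R$. The module $V=\mathbb A/\mathbb A(X-q)$ is simple and torsion free if and only if no root of $q$ differs from a root of $\pi$ by an integer. In that case $\dim_{\mathbb C(z)}\mathbb C(z)\otimes_RV=1$.*

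*Proof.* Let $v$ be the class of $1$ and put $V_k=\sum_{i=0}^kRY^iv$. Then $V=\bigcup_kV_k$ and $X^kV_k\subseteq V_0$. As in Step 1, $V_0=Rv$ is free. Applying $Y^k$ to $Xv=qv$ gives $q(z-k)Y^kv=\pi(z-k+1)Y^{k-1}v$. Hence
$$q(z-1)\cdots q(z-k)\,Y^kv=\pi(z)\cdots\pi(z-k+1)\,v\qquad(k\ge1).\tag{4}$$
So $V/V_0$ is torsion, which gives the last assertion.

*Sufficiency.* By (4), each element of $V/V_0$ is killed by a polynomial coprime to $\pi$. So $YX=\pi(z)$ is injective on both $V/V_0$ and $V_0$, and $X$ is injective on $V$. Every $w\ne0$ therefore satisfies $0\ne X^kw\in V_0$ for some $k$. It follows that $V$ is torsion free, and that any nonzero submodule $W$ has $W\cap V_0=Rgv$ with $g\neq0$.

Applying $X$ and $q(z-1)Y$ to $gv$ gives
$$g(z)\mid g(z+1)q(z),\qquad g(z)\mid g(z-1)\pi(z).$$
Suppose $g$ has roots in some coset of $\mathbb Z$. The rightmost of them is then a root of $q$ and the leftmost is a root of $\pi$, contrary to the hypothesis. So $g$ is constant and $W=V$.

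*Necessity.* Let $\pi(r)=0$, and suppose first that $q(r+k)=0$ for an integer $k\ge0$. The Verma module generated by a vector $b$ with $Xb=0$ and $zb=rb$ is an $\mathbb A$-module. On the span of $b,Yb,\dots,Y^kb$, the operator $X-q$ is triangular with last diagonal entry $-q(r+k)=0$. It therefore kills a nonzero vector. So $V$ has a nonzero map to a torsion module, and cannot be both simple and torsion free.

Suppose instead that $q(r-k)=0$ for an integer $k\ge1$, and take the least such $k$. If $V$ were torsion free, we could cancel $z-r$ in (4). Then $\mathbb A(X-q)$ would contain an element with lowest term
$$\frac{q(z-1)\cdots q(z-k)}{z-r}\,Y^k.$$
Such a lowest term must lie in $RY^kq=R\,q(z-k)Y^k$. So $z-r$ would divide $\prod_{i=1}^{k-1}q(z-i)$, contradicting the choice of $k$. $\blacksquare$

For constant $q$, equation (4) gives $V=Rv$. These are the Whittaker modules, which supply simple modules that are free of rank one.
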